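\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\tE}{\widetilde{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\title{Unique Ergodicity in Finite Families of Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the minimal subshifts obtained by composing, in any order, substitutions from a finite set. The set is ergodically rich if one of these subshifts has several ergodic measures. B\'edaride, Hilion and Lustig asked whether two primitive substitutions can form a rich set. We show that they can: on $d\geq3$ letters, two primitive substitutions generate a minimal subshift with $d$ ergodic measures, the largest possible number. On two letters, no finite set of primitive substitutions is rich. We then prove that recognising rich sets is $\Sigma^1_1$-complete, and that it remains undecidable for two primitive substitutions of constant length. We also give a decidable condition, the absence of leaks, which rules out richness in constant length.
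\end{abstract}

\tableofcontents

\section{Introduction}

Symbolic systems of low complexity are commonly described by $S$-adic expansions, that is, by infinite compositions of substitutions~\cite{BD14}. For Sturmian subshifts, Arnoux--Rauzy subshifts and codings of interval exchanges, the substitutions come from a finite set $S$ and only their order varies. A basic question about such a family is whether its minimal members are uniquely ergodic, so that every word has a well-defined frequency. The answer is positive for one primitive substitution~\cite{Mic74} and for finitely many substitutions with positive matrices~\cite{Dur00}. It is negative for interval exchanges~\cite{Kea77}.

B\'edaride, Hilion and Lustig~\cite[Section~4.3]{BHL21} call $S$ \emph{ergodically rich} if some minimal $S$-adic subshift is not uniquely ergodic. They exhibit rich sets of four substitutions, with arbitrarily many ergodic measures, and ask whether there is a rich set that consists of two primitive substitutions. We answer this question, and we determine how hard it is to recognise rich sets.

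\medskip\noindent\textbf{Our results.}
For every $d\geq3$ we give two primitive substitutions on $d$ letters that generate a minimal subshift with $d$ ergodic measures (Theorem~\ref{thm:pair}). The three parameters are optimal: one primitive substitution is not enough, $d$ letters never allow more than $d$ ergodic measures, and primitive substitutions on two letters never form a rich set.

Richness is $\Sigma^1_1$-complete (Theorem~\ref{thm:analytic}). Hence no criterion that quantifies only over integers, finite words and finite products of matrices can characterise it. The problem stays undecidable for two primitive substitutions of the same constant length (Theorem~\ref{thm:constant}). On the positive side, a rich set of constant-length substitutions must have a leak, which can be tested (Theorem~\ref{thm:leak}).

\medskip\noindent\textbf{Comparison with previous work.}
Criteria for the number of ergodic measures of a \emph{given} expansion are well developed~\cite{BKMS13,ABKK17,BD14,BHL21,ADE23}. Lemma~\ref{lem:basic} below is a simple instance of them. We also borrow the determinant test of~\cite{ABKK17}, and the idea, going back to~\cite{Kea77}, of separating measures by towers of very different heights. Our concern is the set of \emph{all} expansions over $S$, for which we know of no earlier result on the decidability of richness.

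For finite sets of matrices, boundedness of all products is undecidable~\cite{BT00}, whereas convergence of all products of stochastic matrices to rank one is decidable~\cite{BO14}. Restricting attention to minimal subshifts makes even the stochastic case undecidable, and in general it takes the problem out of the arithmetical hierarchy. Our reductions start from recurrence in counter machines~\cite{Har86,AH94} and from the value~$1$ problem for probabilistic automata~\cite{GO10}. Leaks come from the study of the latter problem~\cite{FGKO15}.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} states the problem and attaches a Markov chain to each expansion. Section~\ref{sec:small} answers the question of~\cite{BHL21}. Section~\ref{sec:complexity} proves $\Sigma^1_1$-completeness, and Section~\ref{sec:constant} treats substitutions of constant length.

\section{$S$-adic Subshifts and the Richness Problem}\label{sec:prelim}

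A \emph{substitution} on a finite alphabet $A$ is a morphism $\sigma$ of $A^*$ that sends letters to nonempty words. Its matrix has as entry $M_\sigma(a,b)$ the number of occurrences of $b$ in $\sigma(a)$. The substitution is \emph{primitive} if a power of $M_\sigma$ is positive. It has \emph{constant length} if all words $\sigma(a)$ have the same length.

Let $S$ be a finite set of substitutions on $A$, and let $\bs=\sigma_0\sigma_1\cdots$ be a sequence in $S$. For $m\leq n$, put
\[
\sigma_{[m,n)}=\sigma_m\circ\cdots\circ\sigma_{n-1},\qquad
M_{n,m}=M_{\sigma_{n-1}}\cdots M_{\sigma_m},\qquad
h_n(a)=|\sigma_{[0,n)}(a)|.
\]
Thus $M_{n,m}$ is the matrix of $\sigma_{[m,n)}$. We call $h_n(a)$ the \emph{height} of $a$ at \emph{level} $n$. A \emph{directive sequence} is a sequence $\bs$ that is everywhere growing, meaning that $\min_a h_n(a)\to\infty$. It is \emph{primitive} if for every $m$ some $M_{n,m}$ is positive.

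The subshift $X_{\bs}$ consists of the points of $A^\ZZ$ each of whose factors occurs in some $\sigma_{[0,n)}(a)$. It has at most $|A|$ ergodic probability measures~\cite{BD14,BHL21}.

\subsection{The Richness Problem}

The set $S$ is \emph{rich} if it has a directive sequence $\bs$ such that $X_{\bs}$ is minimal and not uniquely ergodic.

\begin{problem}[Richness]\label{prob:rich}
Given a finite set $S$ of substitutions, is $S$ rich?
\end{problem}

\subsection{The Markov Chain of a Directive Sequence}

Pick a position of $\sigma_{[0,n)}(a)$ uniformly at random, and record its ancestors at levels $n,n-1,\ldots,0$. These letters form a Markov chain that runs \emph{downwards}, with transition matrices
\[
P_{n,m}(a,b)=\frac{M_{n,m}(a,b)\,h_m(b)}{h_n(a)},\qquad P_{n,l}=P_{n,m}P_{m,l}.
\]
The rows of $P_{n,0}$ are the letter frequencies of the words $\sigma_{[0,n)}(a)$.

For a stochastic matrix $Q$, let $\delta(Q)$ be the largest total variation distance between two rows. This coefficient is submultiplicative. It is at most $1-c$ if all entries of some column are at least $c$, and it equals $|\det Q|$ for $2\times2$ matrices.

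\begin{definition}[Subdiagram]
A \emph{subdiagram} consists of levels $n_0<n_1<\cdots$ and nonempty sets $B_j\subseteq A$ such that $\sigma_{[n_j,n_{j+1})}$ sends each letter of $B_{j+1}$ to a word over $B_j$. Let $Q_{i,j}$ be the restriction of $P_{n_i,n_j}$ to $B_i\times B_j$. The subdiagram is \emph{merging} if $\lim_{i}\delta(Q_{i,j})=0$ for every $j$.
\end{definition}

The following facts are standard. We prove them in the form that we need.

\begin{lemma}\label{lem:basic}
Let $\bs$ be a directive sequence.
\begin{enumerate}
\item If $\bs$ is primitive, then $X_{\bs}$ is minimal.
\item If $X_{\bs}$ is minimal and some subdiagram is merging, then $X_{\bs}$ is uniquely ergodic.
\item If $k$ linearly independent vectors are limit points, as $n\to\infty$, of rows of $P_{n,0}$, then $X_{\bs}$ has at least $k$ ergodic measures.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A factor $u$ of $X_{\bs}$ occurs in some $\sigma_{[0,m)}(b)$. If $M_{n,m}$ is positive, then $u$ occurs in every word $\sigma_{[0,n)}(a)$. Each long enough factor of $X_{\bs}$ contains one of these words.

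(2) The words $\sigma_{[0,n_j)}(b)$ with $b\in B_j$ generate a nonempty subshift of $X_{\bs}$, which is all of $X_{\bs}$ by minimality. Fix a word $u$. Let $f_j(b)$ be the number of its occurrences in $\sigma_{[0,n_j)}(b)$, divided by $h_{n_j}(b)$. Counting the occurrences that straddle blocks of level $n_j$ gives, for $i>j$,
\[
0\leq f_i-Q_{i,j}f_j\leq\varepsilon_j,\qquad\text{where }\varepsilon_j=|u|/\min_a h_{n_j}(a)\to0.
\]
So the oscillation of $f_i$ is at most $\delta(Q_{i,j})+\varepsilon_j$, and the values of $f_i$ lie within $\varepsilon_j$ of the interval spanned by those of $f_j$. Hence $f_j$ converges uniformly to a constant. For fixed $j$, a long factor of $X_{\bs}$ is a concatenation of words $\sigma_{[0,n_j)}(b)$ with $b\in B_j$, up to a bounded prefix and suffix. Therefore every word $u$ has a uniform frequency.

(3) The empirical measures of the corresponding words accumulate at invariant measures on $X_{\bs}$ with the given letter frequencies. By ergodic decomposition, these $k$ vectors lie in the span of the frequency vectors of the ergodic measures.
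\end{proof}

\subsection{Two Examples}

Suppose that all matrices of $S$ are positive and that all images have length at most $C$. Heights at the same level then differ by a factor of at most $C$, so every entry of $P_{n+1,n}$ is at least $C^{-2}$. By Lemma~\ref{lem:basic}, $S$ is not rich.

Now consider the four substitutions on $\{0,1\}$ that fix one letter and act on the other by
\[
\gamma_0\colon0\mapsto00,\qquad\rho_0\colon0\mapsto01,\qquad
\gamma_1\colon1\mapsto11,\qquad\rho_1\colon1\mapsto10.
\]
The sequence $\gamma_0^{k_1}\rho_0\gamma_1^{k_2}\rho_1\gamma_0^{k_3}\rho_0\cdots$ is primitive. If the $k_j$ grow fast enough, each $\rho_i$ is applied when the letter $i$ is far taller than the other one. The probabilities of changing letter are then summable, $\det P_{n,0}$ stays away from $0$, and there are two ergodic measures.

The second example relies on long stretches during which the letters do not interact. A primitive substitution cannot be repeated in this way.

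\section{The Smallest Rich Sets}\label{sec:small}

For $d\geq3$, define two substitutions on $A=\ZZ/d\ZZ$ by
\[
\begin{array}{lll}
\alpha(0)=1\,0, & \alpha(1)=2\,2, & \alpha(a)=a+1\quad\text{for }a\neq0,1,\\
\beta(1)=0\,(d-1), & & \beta(a)=a-1\quad\text{for }a\neq1.
\end{array}
\]
The graph of $\alpha$ has a cycle through all letters and a loop. The graph of $\beta$ has a cycle through all letters and a cycle of length $d-1$. So both substitutions are primitive.

\begin{theorem}\label{thm:pair}
For $d\geq3$, the directive sequence
\[
\bs=\prod_{p\geq0}(\alpha\beta)^{3^p}\alpha
\]
generates a minimal subshift with exactly $d$ ergodic measures. On a two-letter alphabet, no finite set of primitive substitutions is rich.
\end{theorem}

The idea is that $\alpha$ and $\beta$ rotate the alphabet in opposite directions. Alternating them confines the interaction to two letters, while a third letter grows in preparation for the next phase.

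\subsection{Three Letters or More}

Let $\pi_n$ be the number of $\alpha$'s minus the number of $\beta$'s among $\sigma_0,\ldots,\sigma_{n-1}$. The \emph{track} of the letter $a$ at level $n$ is $a+\pi_n\in\ZZ/d\ZZ$. Put $k_p=3^p$ and call the factor $(\alpha\beta)^{k_p}\alpha$ \emph{phase $p$}. Let $N_p$ be the level at which it starts.

During phase $p$, the value of $\pi_n$ alternates between $p$ and $p+1$. Written in terms of tracks, the substitutions of this phase act as follows.
\begin{itemize}
\item Both $\alpha$ and $\beta$ send track $p+1$ to one copy of track $p+1$ and one copy of track $p$.
\item The substitution $\alpha$ sends track $p+2$ to two copies of itself.
\item In all other cases, a track is sent to one copy of itself.
\end{itemize}
The tracks $p$, $p+1$, $p+2$ are distinct because $d\geq3$.

\medskip\noindent\textbf{Minimality.}
The chain can always stay on its track, and in phase $p$ it can move from track $p+1$ to track $p$. Starting on track $i$, it meets within $d$ phases a phase $p$ with $p+1\equiv i$. From there it can visit $i-1,i-2,\ldots$ in successive phases. Hence $M_{N_{p+2d},N_p}$ is positive. Since $M_\alpha$ and $M_\beta$ have no zero column, $\bs$ is primitive. It is everywhere growing because each track is doubled infinitely often. So $X_{\bs}$ is minimal.

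\medskip\noindent\textbf{Counting the measures.}
Let $H_p(i)$ be the height of track $i$ at level $N_p$, and let $G_p=\max_iH_p(i)$. Phase $p$ changes two heights:
\[
H_{p+1}(p+1)=H_p(p+1)+(2k_p+1)H_p(p),\qquad
H_{p+1}(p+2)=2^{k_p+1}H_p(p+2).
\]
As $2k_p+2\leq2^{k_p+1}$, we have $G_{p+1}\leq2^{k_p+1}G_p$. Since $G_0=1$, this gives $G_p\leq2^{k_p/2+p}$.

In track coordinates, $P_{N_{p+1},N_p}$ is the identity except in row $p+1$. That row has $1-\varepsilon_p$ on the diagonal and $\varepsilon_p$ in column $p$, where
\[
\varepsilon_p=\frac{(2k_p+1)H_p(p)}{H_p(p+1)+(2k_p+1)H_p(p)}<1 .
\]
We have $H_{p+1}(p+1)\leq(2k_p+2)G_p$ and $H_{p+1}(p+2)\geq2^{k_p+1}$. Therefore
\[
\varepsilon_{p+1}\leq(2k_{p+1}+1)\frac{H_{p+1}(p+1)}{H_{p+1}(p+2)}
\leq(6k_p+1)(k_p+1)\,2^{\,p-k_p/2}.
\]
This bound is summable, so $|\det P_{N_p,0}|\geq\prod_{q\geq0}(1-\varepsilon_q)>0$ for all $p$. Any limit point of the matrices $P_{N_p,0}$ is thus invertible. By Lemma~\ref{lem:basic}(3) there are at least $d$ ergodic measures, and so exactly $d$.

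\subsection{Two Letters}

Let $S$ be a finite set of primitive substitutions on two letters, with images of length at most $C$. Assume that $X_{\bs}$ is minimal, and write $P_n=P_{n+1,n}$ and $M_n=M_{n+1,n}$. By Lemma~\ref{lem:basic}(2), it is enough to find a merging subdiagram.

If $\sum_n(1-|\det P_n|)=\infty$, the subdiagram of all letters and all levels is merging. Otherwise $P_n$ approaches the set of permutation matrices. We rename the two letters, level by level, so that $P_n$ tends to the identity.

A primitive $2\times2$ matrix has at least three nonzero entries. So $M_n(i,j)\geq1$ for some $i\neq j$, and for any such pair
\begin{equation}\label{eq:short}
\frac{h_n(j)}{C\max_a h_n(a)}\leq P_n(i,j).
\end{equation}
The right-hand side tends to $0$. Hence $R_n=\log(h_n(0)/h_n(1))$ satisfies $|R_n|\to\infty$. For large $n$ we also have
\[
h_n(i)\leq h_{n+1}(i)=\frac{M_n(i,i)\,h_n(i)}{P_n(i,i)}\leq2C\,h_n(i),
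\]
so $R_n$ has bounded increments. Its sign is therefore eventually constant, say positive. Then \eqref{eq:short} forces $M_n(1,0)=0$ for all large $n$. From that level on, the sets $B_n=\{1\}$ form a subdiagram, which is trivially merging. This completes the proof of Theorem~\ref{thm:pair}.\qed

\section{Complexity of the Richness Problem}\label{sec:complexity}

\begin{theorem}\label{thm:analytic}
Problem~\ref{prob:rich} is $\Sigma^1_1$-complete.
\end{theorem}

For membership, note that $u$ is a factor of $X_{\bs}$ exactly when it occurs in the words $\sigma_{[0,n)}(a)$ with arbitrarily long margins on both sides. Minimality means uniform recurrence of these factors, and unique ergodicity means that they have uniform frequencies. These conditions, and everywhere growth, are arithmetical in $\bs$. Richness adds one existential quantifier over $\bs$.

For hardness we use an intermediate object.

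\begin{definition}[Linear loop]
A \emph{linear loop} of dimension $r$ is a finite family $(\Lambda_\tau)_{\tau\in\Theta}$ of finite nonempty sets of integer linear forms on $\ZZ^r\times\ZZ^r$. A sequence $(\tau_t,v_t)_{t\geq0}$ in $\Theta\times\NN^r$ is a \emph{fast trace} if
\[
\sum_{t\geq0}\ \sum_{\lambda\in\Lambda_{\tau_t}}2^{\lambda(v_t,v_{t+1})}<\infty .
\]
\end{definition}

\begin{lemma}\label{lem:loop}
From a primitive recursive tree $\mathcal T\subseteq\NN^*$ one can compute a linear loop that has a fast trace if and only if $\mathcal T$ has an infinite branch.
\end{lemma}

\begin{lemma}\label{lem:subst}
From a linear loop one can compute a finite set of substitutions that is rich if and only if the loop has a fast trace.
\end{lemma}

Existence of an infinite branch in a primitive recursive tree is $\Sigma^1_1$-complete (see~\cite{Har86}). So the two lemmas imply Theorem~\ref{thm:analytic}.

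A fast trace eventually satisfies the strict inequalities $\lambda(v_t,v_{t+1})<0$. We cannot impose an equality or an initial condition, so the first lemma has to tolerate errors and an arbitrary start. In the second lemma, the term $2^{\lambda(v_t,v_{t+1})}$ becomes the odds that the Markov chain forgets one bit.

\subsection{From Trees to Linear Loops}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
We use nondeterministic counter machines. A transition adds $\Delta_i\in\{-1,0,1\}$ to counter $i$, and may first test that this counter is zero or that it is positive. Decrements carry the test for positivity.

Build a machine with a distinguished state $q_*$ that behaves as follows. From $q_*$, with a number $m$ in its first counter, it clears the other counters and guesses a number $m'$. It checks that $m'$ codes a node of $\mathcal T$ that is a child of the node coded by $m$, and blocks if this fails. It then returns to $q_*$ with $m'$ in the first counter. The tree has an infinite branch if and only if some computation, from \emph{some} configuration, visits $q_*$ infinitely often.

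Let $\Theta$ be the set of transitions. The coordinates of a vector are a unit $u$, a tolerance $s$, a timer $y$, one coordinate $x_i$ for each counter, and one coordinate $z_q$ for each state. Primes denote the next vector. For a transition $\tau$ from $q$ to $q'$, the set $\Lambda_\tau$ consists of the forms whose negativity expresses the following inequalities:
\begin{align}
&s'<3s,\qquad 2s<u,\qquad |u'-4u|<s,\label{eq:unit}\\
&|x_i'-4x_i-4\Delta_iu|<s,\label{eq:count}\\
&4x_i<u\ \text{ for a zero test},\qquad 4x_i>3u\ \text{ for a positivity test},\label{eq:test}\\
&z_p<z_q\ \ (p\neq q),\qquad z'_p<z'_{q'}\ \ (p\neq q'),\label{eq:state}\\
&y'<4y-u\quad\text{if }q\neq q_*.\label{eq:timer}
\end{align}

\medskip\noindent\textbf{From a computation to a trace.}
Take a computation that visits $q_*$ infinitely often. At time $t$, let $c_i(t)$ be the counter values, and let $w(t)\geq0$ be the number of steps left before the state is $q_*$. Put
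\[
s_t=2^t,\qquad u_t=8\cdot4^t,\qquad x_{i,t}=c_i(t)\,u_t,\qquad y_t=w(t)\,u_t .
\]
Put $z_{q,t}=u_t$ for the current state $q$, and $z_{p,t}=0$ for the others. Every form of $\Lambda_{\tau_t}$ then has value at most $-2^t$, so the trace is fast.

\medskip\noindent\textbf{From a trace to a computation.}
Take a fast trace. After deleting a finite prefix, we may assume that \eqref{eq:unit}--\eqref{eq:timer} hold at all times. By \eqref{eq:state}, the target of $\tau_t$ is the source of $\tau_{t+1}$. By \eqref{eq:unit}, we have $s_t\leq3^ts_0$ and
\[
\left|\frac{u_{t+1}}{4^{t+1}}-\frac{u_t}{4^t}\right|\leq\frac{s_0}{4}\left(\frac34\right)^t .
\]
Hence $u_t/4^t=\bar u+O((3/4)^t)$ for some $\bar u\geq u_0-s_0>0$.

Fix a counter $i$ and put $\xi_t=x_{i,t}/(4^t\bar u)$. By \eqref{eq:count},
\[
\xi_{t+1}-\xi_t=\Delta_i(\tau_t)+O((3/4)^t).
\]
The errors are summable. So there are integers $c_i(t)$ with $c_i(t+1)=c_i(t)+\Delta_i(\tau_t)$, and a number $\theta\in[-\frac12,\frac12)$, such that $\xi_t-c_i(t)\to\theta$.

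For large $t$, the inequality $\xi_t\geq0$ gives $c_i(t)\geq0$. At a zero test, \eqref{eq:test} gives $\xi_t<\frac14+o(1)$, so $c_i(t)=0$. At a positivity test it gives $\xi_t>\frac34-o(1)$, so $c_i(t)\geq1$. A tail of the trace is therefore a computation of the machine.

If this computation eventually avoided $q_*$, then by \eqref{eq:timer} the quantity $y_t/4^t$ would eventually decrease by at least $\bar u/8$ at each step. This is impossible since $y_t\geq0$.
\end{proof}

\subsection{From Linear Loops to Substitutions}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
Let $\Lambda=\bigcup_\tau\Lambda_\tau$. For $F\subseteq\Lambda$, write $F(v,v')=\sum_{\lambda\in F}\lambda(v,v')$. The alphabet is
\[
A=\{0,1\}\times2^\Lambda\times2^\Lambda .
\]
Let $e_1,\ldots,e_r$ be the unit vectors, and let $L$ be an integer such that $L+F(0,e_j)+G(e_j,0)\geq1$ for all $F$, $G$, $j$. The set $S$ contains a substitution $\gamma_j$ for each $j\leq r$ and a substitution $\rho_\tau$ for each $\tau\in\Theta$:
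\begin{align*}
\gamma_j(i,F,G)&=(i,F,G)^{2^{L+F(0,e_j)+G(e_j,0)}},\\
\rho_\tau(i,F,G)&=
\begin{cases}
\prod_{F'\subseteq\Lambda}(i,F',F)\,(i,F',F)&\text{if }G\cap\Lambda_\tau=\emptyset,\\[2pt]
\prod_{F'\subseteq\Lambda}(0,F',F)\,(1,F',F)&\text{otherwise.}
\end{cases}
\end{align*}
The products are taken in any fixed order. All images have length at least $2$, so every sequence is everywhere growing.

If $\bs$ contains only finitely many $\rho$'s, then from some level on a single letter forms a subdiagram. By Lemma~\ref{lem:basic}(2), such a sequence cannot witness richness. Every other sequence has the form
\[
\bs=w\,\rho_{\tau_0}w_0\,\rho_{\tau_1}w_1\cdots,
\]
where $w,w_0,w_1,\ldots$ are words in the $\gamma_j$. Let $v_t\in\NN^r$ count the occurrences of each $\gamma_j$ in $w_t$. Every sequence $(\tau_t,v_t)$ arises in this way. We show that $X_{\bs}$ is always minimal, and that it fails to be uniquely ergodic exactly when $(\tau_t,v_t)$ is a fast trace.

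\medskip\noindent\textbf{The law of the chain.}
Let $m_t$ be the level at which $\rho_{\tau_t}$ stands, and start the chain at level $m_{T+1}$. Each $\rho_\tau$ shifts the second coordinate into the third. So the letter at level $m_t$ can be written $(i_t,G_{t-2},G_{t-1})$, and the initial letter fixes $i_{T+1}$, $G_{T-1}$ and $G_T$.

The word $w_t$ replaces $(i_{t+1},G_{t-1},G_t)$ by
\[
2^{L|w_t|+G_{t-1}(0,v_t)+G_t(v_t,0)}
\]
copies of itself. Then $\rho_{\tau_t}$ produces two children for each value of $G_{t-2}$. The number of positions with prescribed $G_{-2},\ldots,G_{T-2}$ is therefore proportional to
\[
\varphi(G_{-2},G_{-1})\prod_{t=0}^{T-2}2^{G_t(v_t,v_{t+1})},
\]
for a positive function $\varphi$ that does not depend on the initial letter.

It follows that $(G_{-2},G_{-1}),G_0,\ldots,G_{T-2}$ are independent, with laws that do not depend on the initial letter. For $0\leq t\leq T-2$, each form $\lambda$ belongs to $G_t$ independently, with odds $2^{\lambda(v_t,v_{t+1})}$. The set $G_t$ thus meets $\Lambda_{\tau_t}$ with probability
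\[
p_t=1-\prod_{\lambda\in\Lambda_{\tau_t}}\bigl(1+2^{\lambda(v_t,v_{t+1})}\bigr)^{-1}\in(0,1).
\]
Heights do not depend on the first coordinate of a letter. So, given the sets $G_t$, the bit $i_t$ is a fresh uniform bit if $G_t$ meets $\Lambda_{\tau_t}$, and equals $i_{t+1}$ otherwise. Finally, $\sum_tp_t<\infty$ holds exactly when the trace is fast.

\medskip\noindent\textbf{Minimality.}
By this description, $P_{m_{s+3},m_s}$ is positive for every $s$. No matrix of $S$ has a zero column. Hence $\bs$ is primitive and $X_{\bs}$ is minimal.

\medskip\noindent\textbf{Traces that are not fast.}
Couple two chains with different initial letters, using the same sets $G_t$ for $t\leq T-2$ and the same fresh bits. They agree at level $m_s$ provided that $G_t$ meets $\Lambda_{\tau_t}$ for some $s\leq t\leq T-2$. Hence
\[
\delta(P_{m_{T+1},m_s})\leq\prod_{t=s}^{T-2}(1-p_t).
\]
If $\sum_tp_t=\infty$, this tends to $0$ for every $s$, and $X_{\bs}$ is uniquely ergodic by Lemma~\ref{lem:basic}(2).

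\medskip\noindent\textbf{Fast traces.}
Now $c=\prod_{t\geq0}(1-p_t)$ is positive. Started from $(i,\emptyset,\emptyset)$, the chain reaches level $0$ with first coordinate $i$ with probability at least $(1+c)/2$. The choices $i=0$ and $i=1$ give two distinct limit points of rows of $P_{n,0}$. Distinct probability vectors are linearly independent, so Lemma~\ref{lem:basic}(3) gives two ergodic measures.
\end{proof}

This proof only uses the matrices of $S$. Moreover, a row of $P_{n,m}$ is the corresponding row of $M_{n,m}$, reweighted by the fixed vector $h_m$ and normalised. We therefore also obtain a statement about inhomogeneous matrix products.

\begin{corollary}
The following problem is $\Pi^1_1$-complete. Given a finite set of nonnegative integer matrices without zero rows, decide whether, for every primitive sequence in this set and every $m$, the distances between the normalised rows of $M_{n,m}$ tend to $0$ as $n\to\infty$.
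\end{corollary}

\section{Substitutions of Constant Length}\label{sec:constant}

The previous constructions depend on unequal heights. If each $\sigma\in S$ has constant length $\ell_\sigma$, all heights at a given level are equal. The matrices $P_{n+1,n}$ then belong to the finite set of stochastic matrices $M_\sigma/\ell_\sigma$, so the chain is a probabilistic automaton that reads the directive sequence downwards.

\subsection{Undecidability}

\begin{theorem}\label{thm:constant}
Problem~\ref{prob:rich} is undecidable for sets of two primitive substitutions of the same constant length.
\end{theorem}

Consider a probabilistic automaton with rational transition probabilities, and let $p(w)$ be the probability that it accepts $w$. Its \emph{value} is $\sup_wp(w)$. It is undecidable whether the value is $1$~\cite{GO10}. We construct a pair of substitutions that is rich exactly in this case.

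We may assume that $p(w)<1$ for all $w$, and that there is an absorbing nonfinal state $\bot$. To arrange this, add $\bot$, a new nonfinal initial state $q_{\rm in}$, and a new letter. On the new letter, $q_{\rm in}$ stays in place or moves to the old initial state, each with probability $\frac12$, and all other states stay in place. On the old letters, $q_{\rm in}$ moves to $\bot$. The value is unchanged.

\medskip\noindent\textbf{Two stochastic matrices.}
Let $Q$ be the set of states and $\Sigma=\{1,\ldots,r-1\}$ the alphabet. Write $\#$ for the extra symbol $r$. Encode each symbol $c$ by $\langle c\rangle=0^c1$, and extend this code to words. On the set
\[
K=\{e\}\cup\bigl(\{0,1\}\times Q\times\{0,\ldots,r\}\bigr)
\]
define stochastic matrices $T_0$ and $T_1$ as follows.
\begin{itemize}
\item Under both matrices, $e$ moves to a uniformly random element of $K$.
\item Under $T_0$, the state $(i,q,j)$ moves to $(i,q,j+1)$ if $j<r$, and to $e$ if $j=r$.
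\item Under $T_1$, the state $(i,q,0)$ moves to $e$. For $0<j<r$, the state $(i,q,j)$ moves to $(i,q',0)$, where $q'$ is drawn as in the automaton reading $j$ from $q$. The state $(i,q,r)$ moves to $(i,q_{\rm in},0)$ if $q$ is final, and to $e$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:window}
Let $\nu=|K|^{-(r+1)}$, and start from any state. After reading $11$ or $0^{r+1}$, the chain is in $e$ with probability at least $\nu$. After reading $\langle\#w\#\rangle$ with $w\in\Sigma^*$, it is in $e$ with probability at least $\nu\min(1-p(w),1/|K|)$.
\end{lemma}
\begin{proof}
Along $11$ or $0^{r+1}$ every path meets $e$, and it stays there at each further step with probability $1/|K|$. This gives the first claim.

Along $\langle\#\rangle$, a path either meets $e$ or ends in a state $(i,q_{\rm in},0)$. So with probability at least $\nu$ it ends in $e$ or in such a state. From $(i,q_{\rm in},0)$, the word $\langle w\#\rangle$ leads to $e$ with probability $1-p(w)$. From $e$, its first letter leads to $(0,\bot,1)$ with probability $1/|K|$, and the rest of it then leads to $e$.
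\end{proof}

In particular $T_0^{r+2}$ and $T_1^3$ are positive, so both matrices are primitive.

\medskip\noindent\textbf{Two substitutions.}
Let $A=K\times\{0,1\}$. Choose $\kappa$ with $2^\kappa\geq|A|$, and give each letter $a$ its own code $\bar a\in\{01,10\}^\kappa$. Let $N$ be a common denominator of the entries of $T_0$ and $T_1$.

For $b\in\{0,1\}$ and $a=(s,x)$, the word $\zeta_b(a)$ consists of $N$ segments of length $2\kappa+8$. The first coordinate is constant on each segment, and it equals $t$ on exactly $NT_b(s,t)$ segments. The second coordinates spell $000111\,\bar a\,01$ on the first segment and $(01)^{\kappa+4}$ on the others.

Every segment has as many $0$'s as $1$'s. So the normalised matrix of $\zeta_b$ has entry $T_b(s,t)/2$ at $((s,x),(t,y))$, and $\zeta_b$ is primitive. Let $\hat e=(e,0)$.

\begin{lemma}\label{lem:nonminimal}
Let $\bs$ be a sequence in $\{\zeta_0,\zeta_1\}$, and let $m$ be a level. If, for infinitely many $n$, some word $\sigma_{[m,n)}(a)$ avoids $\hat e$, then $X_{\bs}$ is not minimal.
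\end{lemma}
\begin{proof}
In a word $\zeta_b(u)$, the second coordinates spell $000$ exactly at the starts of images of letters, and the code that follows identifies the letter. Hence every occurrence of $\zeta_b(u')$ in $\zeta_b(u)$ comes from an occurrence of $u'$ in $u$. By induction, the same holds for $\sigma_{[0,m)}$.

The hypothesis therefore gives arbitrarily long words $\sigma_{[0,n)}(a)$ that avoid $W=\sigma_{[0,m)}(\hat e)$. So some point of $X_{\bs}$ avoids $W$. On the other hand, $\hat e$ occurs in the interior of both words $\zeta_b(\hat e)$. Thus $W$ occurs in the words $\sigma_{[0,n)}(\hat e)$ with growing margins, and some point of $X_{\bs}$ contains $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We write the sequence $\zeta_{b_0}\zeta_{b_1}\cdots$ as the left-infinite word $\cdots b_1b_0$, which the chain reads from left to right.

Suppose that the value is $1$. Choose words $w_j$ with $p(w_j)\geq1-2^{-j-2}$, and consider $\cdots\langle w_2\#\rangle\langle w_1\#\rangle$. By Lemma~\ref{lem:window}, for every $m$ the chain started high enough can reach $e$ above level $m$, whatever its initial letter. From $e$ it can reach every letter at level $m$. So the sequence is primitive and its subshift is minimal.

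Start the chain in $(i,q_{\rm in},0)$ at the beginning of a block $\langle w_j\#\rangle$. It is in the same state of $K$ at level $0$ with probability at least $\prod_{l\geq1}p(w_l)\geq\frac34$. The choices $i=0$ and $i=1$ give two ergodic measures by Lemma~\ref{lem:basic}(3).

Suppose now that the value is less than $1$ and that $X_{\bs}$ is minimal. We claim that the word contains infinitely many disjoint factors of the kinds in Lemma~\ref{lem:window}. This is clear if $11$ or $0^{r+1}$ occurs infinitely often. Otherwise, above some level the word is a concatenation of codewords. If only finitely many of them were $\langle\#\rangle$, then a chain started in $(0,q_{\rm in},0)$ at a boundary between codewords would avoid $e$ down to a fixed level. This contradicts Lemma~\ref{lem:nonminimal}, and the claim follows.

Since $1-p(w)$ is bounded away from $0$, the column $\hat e$ of the matrix of each such factor is bounded below by a positive constant. Hence $\delta(P_{n,m})\to0$ for every $m$, and $X_{\bs}$ is uniquely ergodic.
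\end{proof}

\subsection{Leaktight Sets}

In the rich case above, probability passes between the two copies of the automaton in amounts that are positive but arbitrarily small. We show that a phenomenon of this kind is necessary in constant length.

We recall the definitions from~\cite{FGKO15}. Let $E$ be an idempotent Boolean matrix. A state $t$ is \emph{$E$-recurrent} if $E(t,t')=1$ implies $E(t',t)=1$. The matrix $E^\#$ keeps only the entries of $E$ in recurrent columns. The \emph{extended Markov monoid} of $S$ is generated by the pairs $(\operatorname{supp}M_\sigma,\operatorname{supp}M_\sigma)$, under the componentwise product and the operation $(E,\tE)\mapsto(E^\#,\tE)$ on idempotent pairs. In every pair $(U,\widetilde U)$ of this monoid, $U\leq\widetilde U$ and $U$ has no zero row.

\begin{definition}[Leak]
A \emph{leak} is an idempotent pair $(E,\tE)$ of the monoid with two $E$-recurrent states $t,t'$ such that $\tE(t,t')=1$ and $E(t,t')=0$. The set $S$ is \emph{leaktight} if there is no leak.
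\end{definition}

The monoid is finite and computable, so leaktightness is decidable.

\begin{theorem}\label{thm:leak}
A leaktight set of substitutions of constant length is not rich.
\end{theorem}

We use the following lower bound, whose proof rests on Simon's factorization forests~\cite{Sim90}.

\begin{lemma}[{\cite{FGKO15}; see also~\cite[Section~6]{KG16}}]\label{lem:lower}
If $S$ is leaktight, there is $\mu>0$ with the following property. For every finite product $P$ of the matrices $M_\sigma/\ell_\sigma$, the extended Markov monoid contains a pair $(U,\widetilde U)$ such that $\widetilde U=\operatorname{supp}P$ and $P\geq\mu U$ entrywise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
Let $X_{\bs}$ be minimal. Colour each pair of levels $m<n$ by a pair that Lemma~\ref{lem:lower} provides for $P_{n,m}$. By Ramsey's theorem there is an infinite set of levels on which the colour is constant. Some power of this colour, say the $k$-th, is an idempotent $(E,\tE)$. Keeping every $k$-th level of the set gives levels $n_0<n_1<\cdots$ such that each $P_{n_{j+1},n_j}$ has support $\tE$ and is at least $\mu^kE$.

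Choose an $E$-recurrent state $t$, and let $B=\{q:\tE(t,q)=1\}$. Then $t\in B$. Since $\tE$ is idempotent, the sets $B_j=B$ form a subdiagram.

We now argue as in~\cite{FGKO15,KG16}. Let $q\in B$, and choose an $E$-recurrent $t'$ with $E(q,t')=1$. Then $\tE(t,t')=1$, so $E(t,t')=1$ because there is no leak. Recurrence of $t$ gives $E(t',t)=1$, and hence $E(q,t)=1$.

Thus the column $t$ of each $Q_{j+1,j}$ is at least $\mu^k$. The subdiagram is merging, and Lemma~\ref{lem:basic}(2) applies.
\end{proof}

For example, the theorem applies when all matrices $M_\sigma/\ell_\sigma$ are doubly stochastic. Their products have no transient states, so the two components of every pair in the monoid coincide.

\section*{Conclusion}

Two primitive substitutions on $d\geq3$ letters already reach the maximal number of ergodic measures, and richness of a finite set is $\Sigma^1_1$-complete. For pairs of primitive substitutions of constant length we have proved undecidability, but we have not determined the exact degree. It would also be interesting to know whether richness is decidable for unimodular matrices, the case that arises from multidimensional continued fraction algorithms.

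\end{document}
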